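\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf $k$-Servers without Multipliers:\\ A Short Proof via Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the $k$-server problem has an
$O(\log^2 k)$-competitive randomized algorithm on HSTs and an
$O(D\log k)$-competitive fractional algorithm on trees of depth $D$, along
with the $(h,k)$ versions of both bounds. The algorithm is essentially the
Bregman projection algorithm of Buchbinder, Gupta, Molinaro and Naor
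(SODA 2019). We bound its movement by testing the optimality of each
projection in one explicit direction. The proof uses neither Lagrange
multipliers nor continuous dynamics.
\end{abstract}

\section{Introduction}

In the $k$-server problem, an online algorithm controls $k$ servers in a
metric space. Points $r_1,r_2,\ldots$ are requested one at a time, and each
must be occupied by a server before the next is revealed. The algorithm pays
the total distance that its servers travel. It is \emph{$c$-competitive} if
its expected cost on every request sequence is at most $c$ times the offline
optimum, plus a constant independent of the sequence.

The problem is due to Manasse, McGeoch and Sleator~\cite{MMS90}. Much of the
work on randomized algorithms concerns hierarchically separated trees (HSTs),
since every $n$-point metric embeds into a random HST with distortion
$O(\log n)$~\cite{FRT04}. Bansal et al.~\cite{BBMN15} obtained a ratio
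polylogarithmic in $n$ and $k$. Bubeck et al.~\cite{BCLLM18} then reached
$O(\log^2 k)$ on HSTs by continuous-time mirror descent, and Buchbinder et
al.~\cite{BGMN19} matched this bound with one Bregman projection per request.

We give a simpler proof of the theorems of~\cite{BGMN19}. The statements are
known; our contribution is the analysis. Throughout, $k\ge2$.

\begin{theorem}[Shallow Trees]\label{thm:depth}
On every tree metric of hop-diameter $D$, the $k$-server problem has a
deterministic fractional algorithm that is $O(D\log k)$-competitive.
\end{theorem}

A \emph{$\tau$-HST}, for a fixed $\tau>1$, is a rooted tree whose edge lengths
fall by a factor of at least $\tau$ at each step away from the root. The
points of the metric are its leaves.

\begin{theorem}[HSTs]\label{thm:hst}
On every HST, the $k$-server problem has a randomized
$O(\log^2 k)$-competitive algorithm. If the hop-diameter is $D$, the ratio
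$O(\min\{D,\log k\}\log k)$ is achievable.
\end{theorem}

The problem is trivial with $n\le k$ leaves, so this includes the bound
$O(\min\{D,\log n\}\log k)$.

\paragraph{Bicriteria Problems.}
In the $(h,k)$-server problem the offline optimum has only $h\le k$ servers.
We work in this setting from the start, and the two theorems above are the
case $h=k$ of the next one.

\begin{theorem}[$(h,k)$-Server]\label{thm:hk}
Let $\lambda:=\ln\frac{6k}{k-h+1}$. The $(h,k)$-server problem has a
deterministic fractional $O(D\lambda)$-competitive algorithm on trees of
hop-diameter $D$, and a randomized
$O(\min\{D,\log k\}\,\lambda)$-competitive algorithm on HSTs.
\end{theorem}

For $k=(1+\eps)h$ we have $\lambda\le\ln(6+6/\eps)$, which is the
$O(\log(1/\eps))$ factor of~\cite{BGMN19}.

\paragraph{Techniques.}
The algorithm keeps a vector $x_u$ at every node $u$ of the tree, subject to
exponentially many linear constraints between each node and its children. The
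analyses in~\cite{BCLLM18,BGMN19} assign a Lagrange multiplier to each
constraint, bound the movement in terms of the multipliers, and compare
multipliers on adjacent levels by complementary slackness.

We use instead the fact that these constraints are homogeneous, and ask only
that the children be large enough compared with their parent. They therefore
survive if every $x_u$ is shrunk at a rate $\beta_u$ that does not increase
down the tree. Mixing in the offline solution $y$ restores the value at the
root. Consequently, whenever $\beta$ is such a vector with entries in $[1,2]$,
\[
  (2y_u-\beta_u x_u)_u \quad\text{is a feasible direction at the projected point } x .
\]
First-order optimality in this direction bounds the $\beta$-weighted movement
by the drop in the usual potential (Lemma~\ref{lem:key}). Each of the two
bounds then comes from a choice of $\beta$.

On HSTs, \cite{BGMN19} handle the finite size of a step with two further
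potentials, an intermediate solution, and a path-by-path decomposition of the
step. We read the weights off the solution \emph{before} the step. Convexity
then gives the error the favorable sign, however long the step is.

\paragraph{Roadmap.}
Section~\ref{sec:trees} describes the algorithm, proves the main inequality,
and treats shallow trees. Section~\ref{sec:hst} treats HSTs. Two short
supporting lemmas are proved in Appendix~\ref{app}. The only result we quote
without proof is the rounding theorem of~\cite{BBMN15}, which
\cite{BCLLM18,BGMN19} also quote. The fractional bounds do not depend on it.

\subsection{Related Work}

Most of the objects in our proof come from earlier work. The constraints, the
multiscale entropy, the Bregman potential, and the map $\sigma$ that removes
half a server are from~\cite{BCLLM18}. So are the weighted-depth idea behind
Corollary~\ref{cor:alpha}, the two choices of depth (combinatorial, and
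logarithmic in the server mass), and the use of $\sigma$ to ignore nearly empty
subtrees. Serving each request by one projection is from~\cite{BGMN19}; see
also~\cite{BCN14}. Both \cite{BCLLM18} and \cite{BGMN19} distinguish heavy from
light children, and both prove the properties in Lemma~\ref{lem:props}. Our
proof of that lemma is a shortened, multiplier-free form of their tight-set
argument. To our knowledge, the rescaling argument of Lemma~\ref{lem:key} and
the treatment of whole steps in Section~\ref{sec:hst} are new.

Later work has built on these analyses. Coester and Cosson~\cite{CC26} start
from the algorithm of~\cite{BGMN19} to obtain polynomial running time, and
Coester and Huang~\cite{CH26} use the analysis of~\cite{BCLLM18} with evolving
embeddings. A recent preprint of OpenAI~\cite{Ope26} obtains $O(\log^2k)$ on
all metrics, matching the lower bound of~\cite{BCR23}. This gives another
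route to the $O(\log^2 k)$ bound on HSTs. Its tree component tracks posterior
distributions of the optimum and takes three sections, after which a minimax
argument produces the algorithm. We use none of these results.

\subsection{Notation and Preliminaries}\label{sec:prelim}

Fix a tree $T$ with root $\rho$ and depth $D$; the depth is at most the
hop-diameter. A node $u\ne\rho$ is joined to its parent $p(u)$ by an edge of
length $w_u>0$. \emph{The sum $\sum_u$ always ranges over non-root nodes.} The
subtree $T_u$ rooted at $u$ has $n_u$ leaves, and we assume $n_\rho>k$. We take
the points of the metric to be the leaves. A point at an internal node can be
replaced by a pendant leaf at distance $\min_u w_u$, which changes distances
by a factor of at most $3$ and the depth by at most $1$.

The earthmover distance between measures of equal mass on the nodes is
$W(\mu,\nu)=\sum_u w_u|\mu(T_u)-\nu(T_u)|$. A \emph{fractional algorithm}
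maintains a measure $\nu^t$ of mass $k$ on the leaves, with at most one unit on
each leaf and $\nu^t(r_t)=1$. It pays $\sum_t W(\nu^{t-1},\nu^t)$.

The letter $C$ denotes constants that depend on $T,h,k$ but not on the
requests; its value may change from line to line. Up to such a constant, we
may choose the initial positions and assume that the offline servers always
occupy $h$ distinct leaves. We write $\OPT$ for the offline cost.

Call an HST \emph{regular} if all leaves have the same depth and $w_u$ is
proportional to $10^{-\mathrm{depth}(u)}$. Every $\tau$-HST metric is within a
factor $O(\frac{\tau}{\tau-1})$ of a regular one. Indeed, the distance between
two leaves is within such a factor of the longest edge between them. So take
as level-$i$ nodes the classes of leaves connected by edges of length at most
$10^i$, and join each to its children by edges of length $10^i$.

\begin{theorem}[Rounding {\cite[\S5.2]{BBMN15}}; see also {\cite[\S3]{BCLLM18}}]
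\label{thm:round}
On a regular HST, any fractional online $k$-server algorithm can be converted
into a randomized online $k$-server algorithm whose expected cost is larger by
at most an absolute constant factor.
\end{theorem}

By the preceding paragraph, the same holds on every HST, with a constant
depending on $\tau$.

\section{The $(h,k)$-Server Problem on Trees}\label{sec:trees}

\subsection{Atoms and the Anti-Server Polyhedron}

Let $\delta:=\frac{k-h+1}{6k}$, so that $\delta\le\frac16$ and
$\lambda=\ln(1/\delta)$. A node $u$ has \emph{atoms}
$(u,1),\ldots,(u,n_u)$, each carrying a variable $x_{u,j}$. For an internal
node $u$, let $\chi_u$ be the set of the $n_u$ atoms of its children. For a set
$S$ of atoms, $x(S)$ is the sum of their variables. The polyhedron $P$ is
defined by
\begin{align}
  x_{\rho,j}&=\delta \ \text{ for } j\le h,\qquad x_{\rho,j}=1 \ \text{ for } j>h,
  \label{eq:root}\\
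  \sum_{j\le|S|}x_{u,j}&\le x(S)
  \qquad\text{for every internal $u$ and every } S\subseteq\chi_u .
  \label{eq:sub}
\end{align}
We call \eqref{eq:sub} the \emph{constraints of $u$}. Taking singletons $S$ and
descending from the root shows that every coordinate of a point of $P$ is at
least $\delta$.

Encode the offline configuration at time $t$ by setting $y^t_{u,j}:=\delta$ if
$T_u$ holds at least $j$ offline servers, and $y^t_{u,j}:=1$ otherwise. The
values of $y^t$ at an internal node $u$ are its values on $\chi_u$, listed in
nondecreasing order. Hence $y^t\in P$. Also $y^t_{r_t,1}=\delta$.

\subsection{The Projection Algorithm}

Start from $x^0:=y^0$. When $r_t$ is requested, let
$P_t:=P\cap\{x_{r_t,1}\le2\delta\}$ and
\[
  x^t:=\operatorname*{arg\,min}_{x\in P_t}\KL(x\,\|\,x^{t-1}),
  \qquad
  \KL(x\,\|\,x'):=\sum_u w_u\sum_j
  \Bigl(x_{u,j}\ln\frac{x_{u,j}}{x'_{u,j}}-x_{u,j}+x'_{u,j}\Bigr).
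\]
The set $P_t$ is closed and convex and contains $y^t$. On it the objective is
smooth, strictly convex and coercive, so the minimizer exists and is unique.

\begin{lemma}[Properties of the Projection]\label{lem:props}
For every $t$ and every node $u$:
\begin{enumerate}
\item[(a)] $x^t_{u,1}\le\cdots\le x^t_{u,n_u}$;
\item[(b)] $\sum_j x^t_{u,j}=x^t(\chi_u)$ if $u$ is internal;
\item[(c)] $x^t_{u,j}\le1$ for all $j$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:props}.

\subsection{From Anti-Servers to Servers}

Define the server mass in $T_u$, and its decrease at time $t$, by
\[
  z^t_u:=\frac1{1-2\delta}\sum_j(1-x^t_{u,j}),
  \qquad d^t_u:=z^{t-1}_u-z^t_u .
\]
By Lemma~\ref{lem:props}, $z^t$ is nonnegative, and its value at an internal
node is the sum of its values at the children. The request constraint gives
$z^t_{r_t}\ge1$. The total mass does not change, so $d^t_\rho=0$. It satisfies
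$z^t_\rho\le\frac h{1-2\delta}\le k+\frac12$, because
$2\delta(k+\frac12)\le\frac{k-h+1}2\le k-h+\frac12$.

Call $u$ \emph{active} at time $t$ if $z^{t-1}_u\ge\frac12$, and let
\[
  M_t:=\sum_{u\text{ active}}w_u|d^t_u| .
\]
Only this part of the movement has to be paid for.

\begin{lemma}[Removing Half a Server]\label{lem:half}
The sequence $z^t$ can be converted online into a fractional $k$-server
algorithm of cost at most $4\sum_tM_t+C$.
\end{lemma}

The proof is in Appendix~\ref{app:half}. Together with \S\ref{sec:prelim}, this
lemma reduces Theorem~\ref{thm:hk}, and hence Theorems~\ref{thm:depth}
and~\ref{thm:hst}, to the following statement.

\begin{theorem}[Main Theorem]\label{thm:main}
The projection algorithm satisfies
\begin{enumerate}
\item[(i)] $\sum_tM_t\le6D\lambda\cdot\OPT+C$ on every tree of depth $D$;
\item[(ii)] $\sum_tM_t\le84\ln(k+2)\,\lambda\cdot\OPT+C$ on every regular HST.
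\end{enumerate}
\end{theorem}

\subsection{The Potential Function}

The potential at time $t$ is $\Phi(y^t,x^t)$, where
\[
  \Phi(y,x):=\sum_uw_u\sum_jy_{u,j}\ln\frac1{x_{u,j}} .
\]
Since $\delta\le x^t_{u,j}\le1$, each logarithm lies in $[0,\lambda]$. In
particular $0\le\Phi(y^t,x^t)\le C$.

\paragraph{When OPT moves.}
An offline server crossing the edge above $u$ changes one coordinate of $y$ at
$u$, by less than $1$. It costs $w_u$ and raises $\Phi$ by at most
$\lambda w_u$. So the drops
$\Delta_t:=\Phi(y^t,x^{t-1})-\Phi(y^t,x^t)$ caused by the algorithm satisfy
\begin{equation}\label{eq:opt}
  \sum_t\Delta_t\le\lambda\cdot\OPT+C .
\end{equation}

\paragraph{When ALG moves.}
Call a vector $\beta$ indexed by the nodes \emph{monotone} if
$\beta_u\le\beta_{p(u)}$ for all $u\ne\rho$.

\begin{lemma}[Rescaling]\label{lem:key}
For every monotone $\beta$ with entries in $[1,2]$ and $\beta_\rho=2$,
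\[
  (1-2\delta)\sum_uw_u\beta_ud^t_u\le2\Delta_t .
\]
\end{lemma}

\begin{proof}
Write $x=x^t$, $x'=x^{t-1}$ and $y=y^t$. For $0\le\eta\le\frac12$, consider the
point
\[
  x^\eta_{u,j}:=(1-\eta\beta_u)\,x_{u,j}+2\eta\,y_{u,j}.
\]
It satisfies \eqref{eq:root}, since $x$ and $y$ agree at the root and
$\beta_\rho=2$. It satisfies \eqref{eq:sub}, since $x$ and $y$ do and $\beta$ is
monotone:
\[
  \sum_{j\le|S|}x^\eta_{u,j}\le(1-\eta\beta_u)\,x(S)+2\eta\,y(S)\le x^\eta(S).
\]
Finally, $x^\eta_{r_t,1}\le(1-\eta)2\delta+2\eta\delta=2\delta$. Thus
$x^\eta\in P_t$, and the derivative of $\KL(x^\eta\,\|\,x')$ at $\eta=0$ is
nonnegative:
\[
  \sum_uw_u\sum_j(2y_{u,j}-\beta_ux_{u,j})\ln\frac{x_{u,j}}{x'_{u,j}}\ge0 .
\]
The terms containing $y$ add up to $2\Delta_t$. Using $a\ln(a/b)\ge a-b$ on the
others,
\[
  2\Delta_t\ge\sum_uw_u\beta_u\sum_j(x_{u,j}-x'_{u,j})
  =(1-2\delta)\sum_uw_u\beta_ud^t_u . \qedhere
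\]
\end{proof}

We may choose $\beta$ after seeing the signs of the $d^t_u$. This turns the
lemma into a bound on absolute values.

\begin{corollary}\label{cor:alpha}
Fix $H>0$. For each $t$, let $\alpha^t$ be a monotone vector with entries in
$[0,H]$. Then
\begin{equation}\label{eq:master}
  \sum_t\sum_uw_u(\alpha^t_{p(u)}-\alpha^t_u)\,|d^t_u|
  \;+\;\sum_t\sum_uw_u(\alpha^t_{p(u)}+\alpha^t_u)\,d^t_u
  \;\le\;6H\lambda\cdot\OPT+HC .
\end{equation}
\end{corollary}

\begin{proof}
Set $\beta^t_\rho:=2$. For $u\ne\rho$, set $\beta^t_u:=1+\alpha^t_{p(u)}/H$ if
$d^t_u>0$, and $\beta^t_u:=1+\alpha^t_u/H$ otherwise. This vector is monotone,
since $\beta^t_u\le1+\alpha^t_{p(u)}/H\le\beta^t_{p(u)}$. The left side of
\eqref{eq:master} equals $2H\sum_t\sum_uw_u(\beta^t_u-1)d^t_u$. By
Lemma~\ref{lem:key}, \eqref{eq:opt} and $1-2\delta\ge\frac23$, we have
$\sum_t\sum_uw_u\beta^t_ud^t_u\le3\lambda\cdot\OPT+C$. Each sum $\sum_td^t_u$
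telescopes, and so has absolute value at most $k+\frac12$.
\end{proof}

\subsection{Bounding the Movement: Shallow Trees}

Apply Corollary~\ref{cor:alpha} with $H:=D$ and
$\alpha^t_u:=D-\mathrm{depth}(u)$. The first sum in \eqref{eq:master} is
$\sum_t\sum_uw_u|d^t_u|\ge\sum_tM_t$. The second telescopes over time, because
$\alpha^t$ does not depend on $t$, and so is at least $-C$. This proves
Theorem~\ref{thm:main}(i). \qed

\section{An $O(\log^2k)$ Bound for HSTs}\label{sec:hst}

Now let $T$ be a regular HST. We apply Corollary~\ref{cor:alpha} with
\[
  H:=\ln(k+2),\qquad\alpha^t_u:=\ln(1+z^{t-1}_u).
\]
These vectors are monotone, with entries in $[0,H]$.
Theorem~\ref{thm:main}(ii) follows at once from \eqref{eq:master} and the next
two lemmas, one for each sum.

\begin{lemma}\label{lem:first}
For every $t$, we have
$M_t\le14\sum_uw_u(\alpha^t_{p(u)}-\alpha^t_u)\,|d^t_u|$.
\end{lemma}

\begin{lemma}\label{lem:second}
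We have $\sum_t\sum_uw_u(\alpha^t_{p(u)}+\alpha^t_u)\,d^t_u\ge-C$.
\end{lemma}

Both proofs use the following facts. The edges from an internal node $v$ to its
children have a common length $\bar w_v$, and $d^t_v$ is the sum of $d^t_u$ over
these children. We put $\bar w_v:=0$ for leaves.

\subsection{Proof of Lemma~\ref{lem:first}}

Call $u$ \emph{light} if its parent $v$ is active and
$z^{t-1}_u\le\frac12z^{t-1}_v$. In that case $z^{t-1}_v\ge\frac12$ gives
\[
  \alpha^t_v-\alpha^t_u\ge\ln\frac{1+z^{t-1}_v}{1+z^{t-1}_v/2}
  \ge\ln\frac65\ge\frac16 .
\]
So $L:=\sum_{u\text{ light}}w_u|d^t_u|$ is at most
$6\sum_uw_u(\alpha^t_{p(u)}-\alpha^t_u)|d^t_u|$.

An active node $v$ has at most one child that is not light. The value of $d^t$
at that child is $d^t_v$ minus the sum of the values at the light children.
Therefore
\[
  \sum_{u\text{ child of }v}w_u|d^t_u|
  \;\le\;\bar w_v|d^t_v|+2\sum_{u\text{ light child of }v}w_u|d^t_u| .
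\]
Add these inequalities over all active internal nodes $v$. The parent of an
active node is active, so the left sides total at least $M_t$. On the right,
$d^t_\rho=0$, and $\bar w_v=w_v/10$ for $v\ne\rho$. Hence $M_t\le M_t/10+2L$,
that is, $M_t\le\frac{20}9L$. Since $\frac{20}9\cdot6<14$, the lemma
follows. \qed

\subsection{Proof of Lemma~\ref{lem:second}}

Grouping the terms $w_u\alpha^t_{p(u)}d^t_u$ by the parent, and using
$d^t_\rho=0$, we get
\[
  \sum_uw_u(\alpha^t_{p(u)}+\alpha^t_u)\,d^t_u
  =\sum_u(\bar w_u+w_u)\,\alpha^t_ud^t_u .
\]
The function $F(a):=(1+a)\ln(1+a)-a$ is convex, with $F'(a)=\ln(1+a)$. Thus
\[
  \alpha^t_ud^t_u=F'(z^{t-1}_u)\,(z^{t-1}_u-z^t_u)\ge F(z^{t-1}_u)-F(z^t_u).
\]
The right side telescopes over $t$, and $F$ is bounded on
$[0,k+\frac12]$. \qed

\appendix

\section{Proofs from Section~\ref{sec:trees}}\label{app}

\subsection{Proof of Lemma~\ref{lem:props}}\label{app:props}

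The point $x^0=y^0$ has all three properties. Assume that $x'=x^{t-1}$ has
them, and let $x=x^t$.

\medskip\noindent(a)
Suppose $x_{u,j}>x_{u,j+1}$, so that $u$ is neither the root nor a leaf. Swap
these two values. The constraints of $p(u)$ are symmetric in the atoms of $u$,
and the left sides of the constraints of $u$ do not increase. So the new point
lies in $P_t$. The objective changes by
$w_u(x_{u,j}-x_{u,j+1})\ln(x'_{u,j}/x'_{u,j+1})\le0$, which contradicts the
uniqueness of the minimizer.

\medskip\noindent(b)
Let $m=n_u$ and $a_j=x_{u,j}$, and let $b_1\le\cdots\le b_m$ be the values of
$x$ on $\chi_u$. Write $a'_j,b'_j$ for the same coordinates of $x'$. The
constraints of $u$ say that $\sum_{j\le i}a_j\le\sum_{j\le i}b_j$ for all $i$.
Let $s\ge0$ be the largest $i$ for which equality holds, and suppose $s<m$.

We claim that no tight constraint of $u$ involves an $a_j$ or $b_j$ with $j>s$.
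Constraints with $|S|>s$ are slack by the choice of $s$, which settles the case
$s=0$. If $s\ge1$, comparing the prefixes of lengths $s-1,s,s+1$ and using~(a)
gives $b_s\le a_s\le a_{s+1}<b_{s+1}$. A set of at most $s$ atoms that includes
some $b_j$ with $j>s$ therefore does not have the least sum among sets of its
size, and its constraint is slack too.

So for $j>s$ we can lower $b_j$ slightly, or raise $a_j$ slightly when
$u\ne\rho$, and stay in $P_t$: these moves only relax the constraints outside
$u$. Moving one coordinate toward its value in $x'$ decreases the objective.
Hence $b_j\le b'_j$ and $a_j\ge a'_j$ for all $j>s$ (at the root,
$a_j=a'_j$). Using (b) and \eqref{eq:sub} for $x'$, we reach the contradiction
\[
  0<\sum_{j>s}(b_j-a_j)\le\sum_{j>s}(b'_j-a'_j)
  =\sum_{j\le s}(a'_j-b'_j)\le0 .
\]

\medskip\noindent(c)
By~(b), the prefixes of length $m$ have equal sums. Comparing with length $m-1$
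gives $b_m\le a_m$. So no value at a child exceeds the largest value at its
parent, and the values at the root are at most $1$. \qed

\subsection{Proof of Lemma~\ref{lem:half}}\label{app:half}

Following~\cite{BCLLM18}, let
$\sigma(a):=\lfloor a\rfloor+\max\{0,\,2(a-\lfloor a\rfloor)-1\}$. This
function is nondecreasing and $2$-Lipschitz, vanishes on $[0,\frac12]$, and
satisfies $\sigma(a+1)=\sigma(a)+1$. It is also superadditive. To check this we
may take $a,b\in[0,1)$. If either is at most $\frac12$, monotonicity suffices,
and otherwise $\sigma(a)+\sigma(b)=2(a+b)-2\le\sigma(a+b)$.

By superadditivity and $\sigma(z^t_\rho)\le\sigma(k+\frac12)=k$, there is a
nonnegative measure $\mu^t$ of mass $k$ on the nodes with
$\mu^t(T_u)=\sigma(z^t_u)$ for all $u\ne\rho$. It has $\mu^t(r_t)\ge1$. At time
$t$ the quantity $\sigma(z_u)$ can decrease only if $u$ is active, and then by
at most $2|d^t_u|$. Its total increase exceeds its total decrease by at most
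$k$. Hence $\sum_tW(\mu^{t-1},\mu^t)\le4\sum_tM_t+C$.

It remains to keep the mass on the leaves, which we do by following $\mu^t$
lazily. Let $\nu^0$ be the initial configuration. At time $t$, take an optimal
transport plan from $\nu^{t-1}$ to $\mu^t$. It brings at least
$1-\nu^{t-1}(r_t)$ mass to $r_t$ from other leaves. Carry out exactly this much
of that part of the plan, and call the result $\nu^t$. Then $\nu^t$ is a valid
fractional solution. The rest of the plan takes $\nu^t$ to $\mu^t$, so
\[
  W(\nu^{t-1},\nu^t)+W(\nu^t,\mu^t)\le W(\nu^{t-1},\mu^t)
  \le W(\nu^{t-1},\mu^{t-1})+W(\mu^{t-1},\mu^t).
\]
Summing over $t$ completes the proof. \qed

\end{document}
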